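\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{{\rm cf}}
\newcommand{\mat}{\mathcal}
\newcommand{\stage}[1]{\par\medskip\noindent\underline{#1}:\ }

\title{The Erd\H{o}s-Rado arrow for singular cardinals, beyond $\omega+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be singular of cofinality $\kappa$, with $\mu^\kappa<\lambda$
for $\mu<\lambda$. We show in ZFC that if $\mu^{\aleph_0}<\kappa$ for
$\mu<\kappa$, then $\lambda\rightarrow(\lambda,\omega+n)^2$ for every
finite $n$. Under PFA this relation holds at every singular cardinal of
cofinality $\omega_1$. The hypotheses do not imply
$\lambda\rightarrow(\lambda,\omega_1)^2$, even for measurable $\kappa$.
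\end{abstract}

\maketitle

\section{introduction}

Every infinite cardinal satisfies $\lambda\rightarrow(\lambda,\omega)^2$,
by the theorem of Erd\H{o}s, Dushnik and Miller \cite{DM}. Let $\lambda$ be
singular and $\kappa=\cf(\lambda)$. A necessary condition for
$\lambda\rightarrow(\lambda,\alpha)^2$ is
$\kappa\rightarrow(\kappa,\alpha)^2$: replace the points of $\kappa$ by
intervals of $\lambda$. For strong limit $\lambda$ it is also sufficient, by
canonization \cite[Lemma 28.1]{EHMR}. The general problem is how much of
this reduction survives when $\lambda$ is not a strong limit.

Shelah \cite{Sh}, removing a hypothesis on filters from a theorem of Shelah
and Stanley \cite{ShSt3}, proved that $\aleph_0<\kappa$ and
$2^\kappa<\lambda$ imply $\lambda\rightarrow(\lambda,\omega+1)^2$. The
argument attaches a well-founded tree to each single candidate for the top
point, and it is remarked in \cite{ShSt3} that the method appears to be
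confined to $\omega+1$. For larger $\alpha$ the earlier results known to us
concern particular models. Shelah and Stanley forced
$\aleph_{\mathfrak c^+}\not\rightarrow(\aleph_{\mathfrak c^+},\omega_1)^2$
in \cite{ShSt1}. They obtained positive relations from measurable cardinals
in \cite{ShSt2}, and after adding Cohen sets below a strong limit $\lambda$
in \cite{ShSt3}.

We pass $\omega+1$ in ZFC. Call $\lambda$ \emph{$\kappa$-closed} if
$\mu^\kappa<\lambda$ for all $\mu<\lambda$. For singular $\lambda$, under
the singular cardinal hypothesis (SCH), this says just that
$2^\kappa<\lambda$. It puts no bound on $2^{\kappa^+}$.

\begin{theorem}\label{main}
Let $\aleph_0<\kappa=\cf(\lambda)<\lambda$ and let $\lambda$ be
$\kappa$-closed. Assume that
\begin{enumerate}
\item $\kappa$ is $\aleph_0$-closed, or
\item $\kappa=\omega_1$ and the proper forcing axiom (PFA) holds.
\end{enumerate}
Then $\lambda\rightarrow(\lambda,\omega+n)^2$ for every $n<\omega$.
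\end{theorem}

Clause (1) covers $\kappa=\mathfrak c^+$ and all strongly inaccessible
$\kappa$. Some assumption on $\kappa$ is needed, since CH implies
$\omega_1\not\rightarrow(\omega_1,\omega+2)^2$ (Hajnal \cite{Ha}).
PFA implies $2^{\aleph_1}=\aleph_2$ (Todorcevic and Veli\v{c}kovi\'c, see
\cite{Ve}) and SCH (Viale \cite{Vi}), so we get:

\begin{corollary}
PFA implies $\lambda\rightarrow(\lambda,\omega+n)^2$ for all $n<\omega$ and
all singular $\lambda$ of cofinality $\omega_1$, in particular for
$\lambda=\aleph_{\omega_1}$.
\end{corollary}

For many colours with a finite target, the method gives the full reduction
to the cofinality.

\begin{theorem}\label{many}
Let $\kappa=\cf(\lambda)<\lambda$, let $\lambda$ be $\kappa$-closed, and let
$0<\gamma<\kappa$ and $2\le n<\omega$. Then
$\lambda\rightarrow(\lambda,(n)_\gamma)^2$ if and only if
$\kappa\rightarrow(\kappa,(n)_\gamma)^2$.
\end{theorem}

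For uncountable targets there is no such reduction, whatever $\kappa$ is.

\begin{theorem}\label{neg}
Let $\aleph_0<\kappa=\cf(\lambda)<\sigma=\sigma^{<\sigma}<\lambda$. There is
a $\sigma^+$-c.c.\ forcing which adds no sequences of ordinals of length
$<\sigma$ and forces $\lambda\not\rightarrow(\lambda,\omega_1)^2$.
\end{theorem}

Thus $\aleph_{\omega_2}\not\rightarrow(\aleph_{\omega_2},\omega_1)^2$ is
consistent with the hypotheses of Theorem \ref{main}(1) together with GCH up
to any prescribed $\aleph_\xi$, $\xi<\omega_2$. A measurable $\kappa$ stays
measurable. What Theorem \ref{neg} adds to the result quoted from
\cite{ShSt1} is this freedom in $\kappa$ and $\sigma$.

The problem is not completely solved here. We do not decide the ordinals
$\alpha$ with $\omega+\omega\le\alpha<\omega_1$, nor whether
$2^\kappa<\lambda$ suffices in Theorem \ref{main} when SCH fails.

The proof uses highly complete ideals on small pieces of $\lambda$ in place
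of canonization. We fix some terminology and state the two results to be
used besides \cite{DM}.

\begin{definition}
Let $I$ be an ideal on $\Delta$. A set $A\subseteq\Delta$ is
\emph{$I$-positive} if $A\notin I$, and \emph{$I$-conull} if
$\Delta\setminus A\in I$. For a graph $H$ on $\kappa$, let $H(i)$ be the set
of $j>i$ joined to $i$. The first colour is called red and the second
green. We say that $X$ is \emph{red to} $Y$ if $\{x,y\}$ is red for all
$x\in X$ and $y\in Y$; likewise for green, and for single points.
\end{definition}

\begin{claim}[Erd\H{o}s and Rado, see \cite{EHMR}]\label{er}
If $\kappa$ is infinite and $\mu^\kappa=\mu>1$, then
$\mu^+\rightarrow(\mu^+,(\kappa^+)_\kappa)^2$.
\end{claim}

\begin{claim}[Todorcevic \cite{To1}, \cite{To2}]\label{tod}
Assume PFA, and let $H$ be a graph on $\omega_1$ with no uncountable
independent set. Then there are an uncountable $Z\subseteq\omega_1$ and an
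uncountable family $\mat F$ of pairwise disjoint nonempty finite subsets of
$\omega_1$, such that $F\cap H(i)\neq\emptyset$ whenever $i\in Z$,
$F\in\mat F$ and $i<\min F$.
\end{claim}

\section{The proof}

This section is devoted to Theorem \ref{main}, in the following form.

\begin{theorem}\label{restated}
Let $\kappa,\lambda$ be as in Theorem \ref{main} and $1\le n<\omega$. Every
$c:[\lambda]^2\rightarrow\{\text{red},\text{green}\}$ has a red set of
cardinality $\lambda$ or a green set of order type $\omega+n$.
\end{theorem}

\begin{proof}
Stage B gives a criterion for a large red set. Stage C prepares the top $n$
points of the green set, and Stage D the first $\omega$ points. Only Stage E
uses (1) or (2).

\stage{Stage A}
Assume that
\begin{enumerate}
\item[$(*)_1$] $c$ is a counterexample.
\end{enumerate}
As $\lambda$ is $\kappa$-closed, there are infinite cardinals $\tau_i$
$(i<\kappa)$ with
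\begin{enumerate}
\item[$(*)_2$] $\tau_i^\kappa=\tau_i$, \ $\tau_i^{++}<\tau_j$ for $i<j$, \
and $\sup_{i<\kappa}\tau_i=\lambda$.
\end{enumerate}
Then $(\tau_i^+)^\kappa=\tau_i^+$. By Claim \ref{er} and $(*)_1$ we can fix
\begin{enumerate}
\item[$(*)_3$] red sets $\Delta_i\subseteq[\tau_i^+,\tau_i^{++})$ of
cardinality $\tau_i^{++}$, for $i<\kappa$.
\end{enumerate}
Note that $\Delta_i\subseteq\tau_j$ for $i<j$. Put
$\mat B_j=[\tau_j]^{\le\kappa}$, so $|\mat B_j|=\tau_j$. For
$b\subseteq\lambda$ put
\[
G_i(b)=\{x\in\Delta_i\setminus b: x\text{ is green to }b\}.
\]
An \emph{$i$-ideal} is a proper ideal on $\Delta_i$ which contains the
singletons and is closed under unions of $\tau_i^+$ sets. An example is
$[\Delta_i]^{\le\tau_i^+}$. By enlarging an $i$-ideal we can decide $\kappa$
questions at once:
\begin{enumerate}
\item[$(*)_4$] Let $I$ be an $i$-ideal and let $O$ be $I$-positive. Let
$|Y|\le\kappa$, and for $j\in Y$ let $\mat S_j$ be any family of subsets of
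$\Delta_i$. Then there is an $i$-ideal $I'\supseteq I$ such that $O$ is
$I'$-conull and, for each $j\in Y$, either $\mat S_j\subseteq I'$ or some
member of $\mat S_j$ is $I'$-conull.
\end{enumerate}

To prove this, call $t=(Z,\langle S_j:j\in Y\setminus Z\rangle)$ a
\emph{guess} if $Z\subseteq Y$ and $S_j\in\mat S_j$ for $j\in Y\setminus Z$.
Let $A_t=O\cap\bigcap_{j\in Y\setminus Z}S_j$. Say that $t$ \emph{fails} if
there is $\mat W_t\subseteq\bigcup_{j\in Z}\mat S_j$ with
\[
|\mat W_t|\le\tau_i^+\quad\text{and}\quad
A_t\setminus\textstyle\bigcup\mat W_t\in I,
\]
and in that case fix such a $\mat W_t$. If $t$ does not fail, then $I$,
$\Delta_i\setminus A_t$ and $\bigcup_{j\in Z}\mat S_j$ generate a proper
ideal under unions of $\tau_i^+$ sets, and it is as required.

Since $(\tau_i^+)^\kappa=\tau_i^+$, closing off in $\kappa^+$ steps gives a
family $\mat W$ of cardinality $\le\tau_i^+$ such that
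$\mat W_t\subseteq\mat W$ for every failing $t$ whose sets $S_j$ all lie in
$\mat W$. There are at most $\tau_i^+$ such $t$, so some $x\in O$ lies in
none of the corresponding sets $A_t\setminus\bigcup\mat W_t$. Let
\[
Z=\{j\in Y: x\notin\textstyle\bigcup(\mat S_j\cap\mat W)\},
\]
and for $j\in Y\setminus Z$ choose $S_j\in\mat S_j\cap\mat W$ containing $x$.
For this guess $t$ we have $x\in A_t$. If $t$ failed, $x$ would belong to a
member of $\mat W_t\subseteq\mat W\cap\bigcup_{j\in Z}\mat S_j$, against the
definition of $Z$. This proves $(*)_4$.

\stage{Stage B}
The absence of large red sets will be used through the following.
\begin{enumerate}
\item[$(*)_5$] There are no $W\in[\kappa]^\kappa$, $i$-ideals $I_i$ and
$I_i$-positive sets $A_i$ $(i\in W)$ such that $G_i(\{y\})\in I_i$ whenever
$i<j$ are in $W$ and $y\in A_j$.
\end{enumerate}

Suppose there are. Fix $i\in W$ and an $I_i$-positive $A\subseteq A_i$. Write
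$\tau=\tau_i$ and $B=\bigcup\{A_j:j\in W,\ j>i\}$. We first show:
\begin{enumerate}
\item[$(\dagger)$] there is $\mat X(A)\subseteq[A]^{\tau}$ of cardinality
$\le\tau^{++}$ such that every $P\in[B]^{\le\kappa}$ is red to some member
of $\mat X(A)$.
\end{enumerate}
As $|A|=\tau^{++}$, there is $\mat C\subseteq[A]^\tau$ of cardinality
$\tau^{++}$ which is cofinal in $[A]^\tau$ under inclusion. [Each set of
size $\tau$ lies in a proper initial segment of $A$ of size $\tau^+$, and
then in a proper initial segment of a fixed enumeration of that segment in
type $\tau^+$.] Assume that $(\dagger)$ is false. We choose
$P_\xi\in[B]^{\le\kappa}$ by induction on $\xi<\tau^+$, writing, for
$\xi\le\tau^+$,
\[
R_\xi=\{x\in A: x\text{ is red to }\textstyle\bigcup_{\eta<\xi}P_\eta\}.
\]
The family $\{C\cap R_\xi:C\in\mat C\}\cap[A]^\tau$ does not witness
$(\dagger)$, so we can take $P_\xi$ red to none of its members. The set
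$R_{\tau^+}$ is obtained from $A$ by removing at most $\tau^+$ members of
$I_i$, so it is $I_i$-positive. Hence $|C\cap R_{\tau^+}|=\tau$ for some
$C\in\mat C$. By the choice of the $P_\xi$, the sequence
$\langle C\cap R_\xi:\xi<\tau^+\rangle$ is then strictly decreasing. Since
$|C|=\tau$ this is absurd, and $(\dagger)$ holds.

Next we define, by induction on $i\in W$, a family
$\mat X_i\subseteq[A_i]^{\tau_i}$ of cardinality $\le\tau_i^{++}$ and a point
$x_i\in A_i$. For $\bar X\in\prod_{l\in W\cap i}\mat X_l$, let $A_i(\bar X)$
be the set of points of $A_i$ which are red to all the $X_l$. There are at
most $\tau_i^\kappa=\tau_i$ such $\bar X$. Let $\mat X_i$ be the union of the
families $\mat X(A_i(\bar X))$ for which $A_i(\bar X)\notin I_i$. Choose
$x_i\in A_i$ outside all the sets $A_i(\bar X)$ which belong to $I_i$.

Lastly we choose $X_i\in\mat X_i$ by induction on $i\in W$, so that $X_i$ is
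red to all earlier $X_l$ and to $\{x_j:j\in W,\ j>i\}$. Given
$\bar X=\langle X_l:l\in W\cap i\rangle$, we have $x_i\in A_i(\bar X)$. So
$A_i(\bar X)$ is $I_i$-positive, and $(\dagger)$ provides $X_i$. By $(*)_2$
and $(*)_3$, the set $\bigcup_{i\in W}X_i$ is red and of cardinality
$\lambda$. This contradicts $(*)_1$ and proves $(*)_5$.

\stage{Stage C}
For a $j$-ideal $I$, call $y\in\Delta_j$ \emph{$I$-typical} if
$G_j(b)\notin I$ whenever $b\in\mat B_j$ and $y\in G_j(b)$. The $I$-typical
points form an $I$-conull set.
\begin{enumerate}
\item[$(*)_6$] Given $i$-ideals $I_i$ $(i<\kappa)$, there are $i$-ideals
$I'_i\supseteq I_i$, points $\zeta_i\in\Delta_i$ and a graph $H$ on $\kappa$
such that:
\begin{enumerate}
\item[(a)] $\zeta_j$ is $I_j$-typical;
\item[(b)] if $j\in H(i)$, $b\in\mat B_j$ and $G_i(b)\notin I'_i$, then
$G_i(b\cup\{\zeta_j\})\notin I_i$;
\item[(c)] if $i<j$ and $j\notin H(i)$, then
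$\{y\in\Delta_j:G_i(\{y\})\in I'_i\}$ is $I'_j$-conull.
\end{enumerate}
\end{enumerate}

For $i<j$ and $b\in\mat B_j$ let
\[
D_j(i,b)=\{y\in\Delta_j:G_i(b\cup\{y\})\in I_i\}.
\]
There are at most $\tau_j$ intersections of $\le\kappa$ such subsets of
$\Delta_j$. Choose an $I_j$-typical $\zeta_j$ outside all those
intersections which belong to $I_j$.

By induction on $i$ we define $I'_i$ and $H(i)$, and for each $j>i$ outside
$H(i)$ a set $b_{ij}\in\mat B_j$ with $\zeta_j\in D_j(i,b_{ij})$. At step $i$
the set
\[
O_i=\Delta_i\cap\bigcap\{D_i(l,b_{li}):l<i,\ i\notin H(l)\}
\]
contains $\zeta_i$, so it is $I_i$-positive. Apply $(*)_4$ to $I_i$, $O_i$
and the families
\[
\mat S_j=\{G_i(b):b\in\mat B_j,\ \zeta_j\in D_j(i,b)\}\qquad(i<j<\kappa)
\]
to get $I'_i$. Let $H(i)=\{j>i:\mat S_j\subseteq I'_i\}$. For the other $j>i$
choose $b_{ij}$ such that $\zeta_j\in D_j(i,b_{ij})$ and $G_i(b_{ij})$ is
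$I'_i$-conull.

In the situation of (b) we have $G_i(b)\notin\mat S_j$, hence
$\zeta_j\notin D_j(i,b)$, as required. In the situation of (c), every
$y\in O_j$ satisfies $G_i(b_{ij})\cap G_i(\{y\})\in I_i$, hence
$G_i(\{y\})\in I'_i$; and $O_j$ is $I'_j$-conull. This proves $(*)_6$.

Start with $I^0_i=[\Delta_i]^{\le\tau_i^+}$ and apply $(*)_6$ $n$ times. For
$l=1,\ldots,n$, the $l$-th application takes the ideals $I^{l-1}_i$ and gives
ideals $I^l_i$, points $\zeta^l_i$ and a graph $H^l$. From now on
\[
I_i=I^n_i,\qquad H=H^1\cap\dots\cap H^n .
\]
Let $T_j$ be the set of $I_j$-typical $y\in\Delta_j$ such that
$G_i(\{y\})\in I_i$ for all $i<j$ with $j\notin H(i)$. Clause (c) persists
when the ideals grow, so $T_j$ is $I_j$-conull. By $(*)_5$, applied to the
sets $T_j$,
\begin{enumerate}
\item[$(*)_7$] $H$ has no independent set of cardinality $\kappa$. Hence, by
\cite{DM}, every member of $[\kappa]^\kappa$ contains an $H$-clique of size
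$n$.
\end{enumerate}
We also have:
\begin{enumerate}
\item[$(*)_8$] if $1\le m\le n$, $j_m<\dots<j_1$ are in $H(i)$,
$b\in\mat B_{j_m}$ and $G_i(b)\notin I^m_i$, then
$G_i(b\cup\{\zeta^m_{j_m},\ldots,\zeta^1_{j_1}\})\neq\emptyset$.
\end{enumerate}
[Use (b) for $l=m,m-1,\ldots,1$ in turn. At step $l$ the points already
added to $b$ are below $\tau_{j_l}$, so the enlarged set is in
$\mat B_{j_l}$.]

For $s=\{j_1>\dots>j_n\}\in[\kappa]^n$ put
$\zeta(s)=\{\zeta^1_{j_1},\ldots,\zeta^n_{j_n}\}$. This set need not be
green, but it can be replaced by a green one:
\begin{enumerate}
\item[$(*)_9$] if $s=\{j_1>\dots>j_n\}$ is an $H$-clique and
$b\in\mat B_{j_n}$ is green to $\zeta(s)$, then there are
$y_l\in G_{j_l}(b)$ such that $\{y_1,\ldots,y_n\}$ is green.
\end{enumerate}
Indeed, for $l=n,n-1,\ldots,1$ we choose $y_l\in\Delta_{j_l}$ green to
$b_l=b\cup\{y_k:l<k\le n\}$ and to $\{\zeta^k_{j_k}:1\le k<l\}$. The previous
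choices ensure $\zeta^l_{j_l}\in G_{j_l}(b_l)$, so
$G_{j_l}(b_l)\notin I^{l-1}_{j_l}$ by (a). For $l>1$ we get $y_l$ from
$(*)_8$ with $m=l-1$ and $i=j_l$. For $l=1$ any point of $G_{j_1}(b_1)$ will
do.

\stage{Stage D}
The next statement supplies one step in the construction of the lower part.
\begin{enumerate}
\item[$(*)_{10}$] Let $Z\in[\kappa]^\kappa$, and let $A_j\subseteq T_j$ be
$I_j$-positive for $j\in Z$. Then for $i\in Z$ there are sets
$Z(i)\subseteq Z\cap H(i)$ and points $y_{ij}\in A_j$ $(j\in Z(i))$ such
that:
\begin{enumerate}
\item[$(\alpha)$] $A_i\cap G_i(\{y_{ij}:j\in Z(i)\})\notin I_i$;
\item[$(\beta)$] every $W\in[Z]^\kappa$ contains some $i,j$ with
$j\in Z(i)$.
\end{enumerate}
\end{enumerate}

For $i\in Z$ apply $(*)_4$ to $I_i$, $A_i$ and the families
$\{G_i(\{y\}):y\in A_j\}$, $j\in Z\setminus(i+1)$, getting $I'_i$. Let $Z(i)$
be the set of those $j$ for which some $y_{ij}\in A_j$ makes
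$G_i(\{y_{ij}\})$ an $I'_i$-conull set. The set in $(\alpha)$ is
$I'_i$-conull, hence $I_i$-positive. In particular
$G_i(\{y_{ij}\})\notin I_i$, and $y_{ij}\in T_j$ gives $j\in H(i)$. A
counterexample $W$ to $(\beta)$, with the ideals $I'_i$ and the sets $A_i$,
would contradict $(*)_5$. So $(*)_{10}$ holds. Note that $(\beta)$ and the
regularity of $\kappa$ imply $|Z(i)|=\kappa$ for some $i\in Z$.

We do not yet know which $s$ will be used in $(*)_9$, so we work for all of
them together. Given any $Z_0\in[\kappa]^\kappa$, we define by induction on
$m<\omega$ sets $Z_m\in[\kappa]^\kappa$, ordinals $i_m\in Z_m$ with
$Z_{m+1}\subseteq Z_m\cap H(i_m)$, and points
\[
\beta_{m,s}\in\Delta_{i_m}\qquad\text{for }s\in[H(i_m)]^n .
\]
For $j\in Z_m$ let
\[
b^m_j=\{\beta_{k,s}:k<m,\ s\in[H(i_k)]^n,\ j<\min s\}\in\mat B_j .
\]
The induction hypothesis is that $G_j(b^m_j)\notin I_j$ for all $j\in Z_m$.
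It is trivial for $m=0$.

At step $m$ apply $(*)_{10}$ to $Z_m$ and the sets $T_j\cap G_j(b^m_j)$,
getting sets $Z_m(i)$ and points $y_{ij}$. Let $i=i_m$ be \emph{any} member
of $Z_m$ with $|Z_m(i)|=\kappa$, and put $Z_{m+1}=Z_m(i)$. For
$s\in[H(i)]^n$ the set
\[
b=b^m_i\cup\{y_{ij}:j\in Z_{m+1},\ j<\min s\}
\]
belongs to $\mat B_{\min s}$, and $G_i(b)\notin I_i$ by $(\alpha)$. By
$(*)_8$ we may choose $\beta_{m,s}\in G_i(b\cup\zeta(s))$. Now let
$j\in Z_{m+1}$. The point $y_{ij}$ is green to $b^m_j$, and to every
$\beta_{m,s}$ with $j<\min s$. So $y_{ij}\in G_j(b^{m+1}_j)$. As $y_{ij}$ is
$I_j$-typical, the induction hypothesis is preserved.

However the choices are made,
\begin{enumerate}
\item[$(*)_{11}$] no $H$-clique $s$ of size $n$ satisfies
$s\subseteq H(i_m)$ for infinitely many $m$.
\end{enumerate}
For suppose that $L=\{m:s\subseteq H(i_m)\}$ is infinite. If $k<m$ are in
$L$, then $i_k<i_m<\min s$. Hence $\beta_{k,s}\in b^m_{i_m}$, and
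$\{\beta_{k,s},\beta_{m,s}\}$ is green. So $\{\beta_{m,s}:m\in L\}$ is a
green subset of $\tau_{\min s}$ of order type $\omega$, and it is green to
$\zeta(s)$. By $(*)_9$ it extends to a green set of order type $\omega+n$,
contrary to $(*)_1$.

\stage{Stage E}
It remains to choose $Z_0$ and the $i_m$ so that $(*)_{11}$ fails.

\stage{Case 1} $\kappa$ is $\aleph_0$-closed.

Then $\kappa>2^{\aleph_0}$. Let $\chi$ be large and regular. A union of a
chain of length $\omega_1$ gives $N\prec(\mat H(\chi),\in)$ which contains the
objects fixed in Stages A and C, is closed under $\omega$-sequences, and has
$\delta=N\cap\kappa\in\kappa$. Any subset of $\kappa$ which belongs to $N$
and contains $\delta$ has cardinality $\kappa$.

Take $Z_0=\kappa$, and carry out each step of Stage D inside $N$, keeping
$\delta\in Z_m$. This is possible. The set
$Z_m\setminus\bigcup_{i\in Z_m}Z_m(i)$ belongs to $N$ and has cardinality
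$<\kappa$ by $(\beta)$, so it omits $\delta$. Thus $\delta\in Z_m(i)$ for
some $i\in Z_m\cap\delta$. Then $Z_m(i)\in N$ has cardinality $\kappa$, and
we take $i_m=i$.

Now $\bigcap_m Z_m$ belongs to $N$ and contains $\delta$, so it has
cardinality $\kappa$. By $(*)_7$ it contains an $H$-clique $s$ of size $n$.
Since $s\subseteq Z_{m+1}\subseteq H(i_m)$ for all $m$, this contradicts
$(*)_{11}$.

\stage{Case 2} $\kappa=\omega_1$ and PFA holds.

By $(*)_7$, Claim \ref{tod} gives $Z$ and $\mat F$ for $H$. Carry out Stage D
with $Z_0=Z$, and fix a nonprincipal ultrafilter $U$ on $\omega$. If
$F\in\mat F$ lies above all the $i_m$, then $F$ meets every $H(i_m)$. As $F$
is finite, some $j\in F$ satisfies $\{m:j\in H(i_m)\}\in U$. So uncountably
many $j$ have this property, and by $(*)_7$ some $n$ of them form an
$H$-clique $s$. Then $\{m:s\subseteq H(i_m)\}\in U$, again contradicting$(*)_{11}$.
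\end{proof}

\section{Many colours}

Stages A, B and C did not use $\kappa>\aleph_0$, and they suffice for
Theorem \ref{many}.

\begin{proof}[Proof of Theorem \ref{many}]
A counterexample on $\kappa$ gives one on $\lambda$ when its points are
replaced by red intervals of size $<\lambda$. Conversely, assume
$\kappa\rightarrow(\kappa,(n)_\gamma)^2$, and suppose that
$c:[\lambda]^2\rightarrow\{\text{red}\}\cup\gamma$ is a counterexample on
$\lambda$. Regard the $\xi<\gamma$ as shades of green. Claim \ref{er} again
gives $(*)_3$, and $(*)_4$, $(*)_5$ hold with the same proofs.

In Stage C we keep track of shades. Let $\mat B_j$ now be the set of
functions from members of $[\tau_j]^{\le\kappa}$ into $\gamma$; still
$|\mat B_j|=\tau_j$. For a function $b$, let $G_i(b)$ consist of the
$x\in\Delta_i\setminus{\rm dom}(b)$ with $c\{x,y\}=b(y)$ for all
$y\in{\rm dom}(b)$. Put
\[
D_j(i,b,\xi)=\{y\in\Delta_j:G_i(b\cup\{(y,\xi)\})\in I_i\}.
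\]
Choose an $I_j$-typical $\zeta_j$ outside all the intersections of
$\le\kappa$ of these sets which lie in $I_j$. In the induction proving
$(*)_6$, apply $(*)_4$ to the $\kappa$ families
\[
\mat S_{j,\xi}=\{G_i(b):b\in\mat B_j,\ \zeta_j\in D_j(i,b,\xi)\}
\qquad(j>i,\ \xi<\gamma).
\]
Put $j\in H_\xi(i)$ if $\mat S_{j,\xi}\subseteq I'_i$. Otherwise choose
$b_{ij\xi}$ witnessing an $I'_i$-conull member of $\mat S_{j,\xi}$, and
include $D_j(i,b_{ij\xi},\xi)$ in the intersection defining $O_j$. As
before:
\begin{enumerate}
\item[(b$'$)] if $j\in H_\xi(i)$, $b\in\mat B_j$ and $G_i(b)\notin I'_i$,
then $G_i(b\cup\{(\zeta_j,\xi)\})\notin I_i$;
\item[(c$'$)] if $i<j$ and $j\notin H_\xi(i)$, then
$G_i(\{(y,\xi)\})\in I'_i$ for an $I'_j$-conull set of $y$.
\end{enumerate}
Do this $n$ times, and for each $\xi$ let $H_\xi$ be the intersection of the
$n$ graphs obtained. If $i<j$ are joined in no $H_\xi$, then by (c$'$) the
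set of all green neighbours of $y$ in $\Delta_i$ belongs to $I^n_i$, for an
$I^n_j$-conull set of $y$. By $(*)_5$, the graph $\bigcup_\xi H_\xi$ has no
independent set of cardinality $\kappa$. By the relation assumed for
$\kappa$, some $H_\xi$ has a clique of size $n$. The proofs of $(*)_8$ and
$(*)_9$, using (b$'$) for this $\xi$ and starting from $b=\emptyset$, give
$n$ points homogeneous in shade $\xi$. This is a contradiction.
\end{proof}

\section{The forcing}

We now prove Theorem \ref{neg}, with a stronger conclusion about the red
colour. As is usual in forcing negative relations (compare \cite{ShSt1}), red
sets are destroyed by adding an edge when two conditions are amalgamated. To
exclude uncountable green sets we label the points by finite sets, and allow
an extension to change the labels within a single finite set.

\begin{theorem}
Let $\aleph_0<\kappa=\cf(\lambda)<\sigma=\sigma^{<\sigma}<\lambda$, and let
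$\langle\Delta_i:i<\kappa\rangle$ partition $\lambda$ into sets of
cardinality $<\lambda$. Some $\sigma^+$-c.c.\ forcing adds no sequences of
ordinals of length $<\sigma$, and adds a colouring of $[\lambda]^2$ such that:
\begin{enumerate}
\item[(a)] there is no uncountable green set;
\item[(b)] if $i\ne j$, $A\in[\Delta_i]^{\sigma^+}$ and
$B\in[\Delta_j]^{\sigma^+}$, then $A$ is not red to $B$.
\end{enumerate}
Hence it forces $\lambda\not\rightarrow(\lambda,\omega_1)^2$.
\end{theorem}

\begin{proof}
For $x<\lambda$ let $\ell(x)$ be the $i$ with $x\in\Delta_i$.

\stage{Stage A}
A condition is a triple $p=(u^p,E^p,a^p)$ where:
\begin{enumerate}
\item $u^p\in[\lambda]^{<\sigma}$ and $E^p\subseteq[u^p]^2$;
\item $a^p$ assigns to each $x\in u^p$ a finite subset of $[\kappa]^2$;
\item if $\{x,y\}\in E^p$, then $\ell(x)\neq\ell(y)$ and
$\{\ell(x),\ell(y)\}\in a^p(x)\cup a^p(y)$.
\end{enumerate}
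We put $p\le q$, meaning that $q$ is stronger, if $u^p\subseteq u^q$,
$E^q\cap[u^p]^2=E^p$, and
\[
F(p,q)=\bigcup_{x\in u^p}\big(a^p(x)\mathbin\triangle a^q(x)\big)
\quad\text{is finite.}
\]
This relation is transitive. Any point can be added to $u^p$ as an isolated
vertex. The green pairs are the members of the $E^p$, for $p$ in the generic
filter.

\stage{Stage B}
We check distributivity. The main point is:
\begin{enumerate}
\item[$(*)$] if $p\le q$, there is $r\ge q$ with $F(p,r)=\emptyset$.
\end{enumerate}
Let $u^r=u^q$ and $E^r=E^q$. Let $a^r(x)=a^p(x)$ for $x\in u^p$, and
$a^r(y)=a^q(y)\cup F(p,q)$ for $y\in u^q\setminus u^p$. Edges inside $u^p$
satisfy (3) because $p$ is a condition. If $y\notin u^p$, then
$a^q(x)\cup a^q(y)\subseteq a^r(x)\cup a^r(y)$ for every $x\in u^q$, so the
other edges satisfy (3) too. Finally $F(q,r)\subseteq F(p,q)$, so $r\ge q$.

Given fewer than $\sigma$ dense open sets, meet them one after another,
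using $(*)$ to keep all the existing labels unchanged. At limits take
coordinatewise unions; these are conditions since $\sigma$ is regular. So
the intersection of the given sets is dense, and no sequence of ordinals of
length $<\sigma$ is added.

\stage{Stage C}
Let $p_\xi$ $(\xi<\sigma^+)$ be conditions. As
$\kappa<\sigma=\sigma^{<\sigma}$, we may thin out so that their domains form
a $\Delta$-system, and their edges and labels agree on the root. The
coordinatewise union of any two is a common extension. This proves the chain
condition, so all cardinals and cofinalities are preserved.

For (b), let $p$ force that $\dot A\subseteq\Delta_i$ and
$\dot B\subseteq\Delta_j$ have cardinality $\sigma^+$. By induction on
$\xi<\sigma^+$ choose $p_\xi\ge p$ and points $x_\xi,y_\xi\in u^{p_\xi}$, not
chosen before, such that $p_\xi$ forces $x_\xi\in\dot A$ and
$y_\xi\in\dot B$. Thin out as above, and take $\xi\ne\eta$ with $x_\xi$ and
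$y_\eta$ outside the root. To the union of $p_\xi$ and $p_\eta$ add the edge
$\{x_\xi,y_\eta\}$, and add $\{i,j\}$ to the label of $x_\xi$. The result is
a condition above $p_\xi$ and $p_\eta$, and it forces a green pair between
$\dot A$ and $\dot B$.

A set of cardinality $\lambda$ meets at least two of the $\Delta_i$ in at
least $\sigma^+$ points, so by (b) it is not red.

\stage{Stage D}
Suppose that $K$ is green and $|K|=\aleph_1$. Since $\aleph_1<\sigma$,
Stage B shows that $K$ is in the ground model. By density $K\subseteq u^p$
for some $p$ in the generic filter, and then $[K]^2\subseteq E^p$. By (3),
$\ell$ is one-to-one on $K$. Take a countably infinite $K_0\subseteq K$, and
$y\in K\setminus K_0$ such that $\ell(y)$ occurs in no member of the
countable set $\bigcup_{x\in K_0}a^p(x)$. By (3), the finite set $a^p(y)$
contains $\{\ell(x),\ell(y)\}$ for all $x\in K_0$. This is impossible, and
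(a) follows.
\end{proof}

\end{document}
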